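\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref, enumitem}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}
\setlist[enumerate,1]{font=\upshape, itemsep=.5ex}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\calc{\mathcal{C}}
\def\calh{\mathcal{H}}
\def\calx{\mathcal{X}}
\def\cs{\mathbin{\#}}
\def\gt{g_4^{\mathrm{top}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The four-genus metric on knot concordance is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth knot concordance group contains a subgroup $\Z^\infty$ on which the four-genus agrees with the supremum norm, up to a factor that can be taken arbitrarily close to one. It follows that every separable metric space embeds quasi-isometrically in the concordance group, and that every finite metric space with integer distances embeds isometrically. The same construction yields an infinite bounded subgroup: a copy of $(\Z_2)^\infty$ in which every nontrivial element has four-genus one.
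\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The four-genus defines a metric
\[
d([K],[J]) = g_4(K \cs -J)
\]
on the smooth concordance group $\calc$. We write $\gt$ for the locally flat four-genus, so that $\gt \le g_4$.

Cochran and Harvey~\cite{CH} began the study of the large-scale geometry of $\calc$. They found a quasi-isometrically embedded $\R^n$ for each $n$, and deduced that $\calc$ has no quasi-isometric embedding in a finite product of hyperbolic spaces. This leaves open the question of which metric spaces occur in $\calc$. We will prove that all separable ones do. The main difficulty lies in the upper bounds, since one needs long sums of independent knots that nevertheless bound surfaces of small genus. In the locally flat category, Freedman's work is a source of such surfaces; see~\cite{FL}. Ours are smooth and are given by explicit band moves.

A second question is whether an infinite subgroup of $\calc$ can be bounded. Livingston~\cite{Liv10} asked whether the stable four-genus, $\lim g_4(nK)/n$, vanishes only on torsion. If so, every bounded subgroup is a torsion group. Subgroups isomorphic to $(\Z_2)^\infty$ go back to Fox and Milnor~\cite{FM}, and Miller~\cite{Mil} showed that the four-genus is unbounded on elements of order two. We will construct an infinite torsion subgroup of diameter one. Livingston's question itself is not answered here.

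\subsection{Main results.} The first theorem concerns free subgroups.

\begin{theorem}\label{thm:sup}
For every $\epsilon >0$ there are knots $K_1, K_2, \ldots$ such that every linear combination $J = a_1K_1 \cs \cdots \cs a_nK_n$ satisfies
\[
(1-\epsilon) \max |a_i| \ \le\ \gt(J) \ \le\ g_4(J) \ \le\ \max |a_i| .
\]
\end{theorem}

\begin{corollary}\label{cor:universal}
Every separable metric space embeds quasi-isometrically in $\calc$. Every finite metric space with integer distances embeds isometrically in $\calc$. Both statements also hold for the topological concordance group.
\end{corollary}

\begin{proof}
Aharoni~\cite{Aha} proved that every separable metric space has a bi-Lipschitz embedding in the Banach space $c_0$. Rounding coordinates is a quasi-isometry from $c_0$ to $\Z^\infty$ with the supremum norm, so the first statement follows. For a finite space $\{z_1, \ldots, z_n\}$, send $z$ to $\sum_i d(z,z_i)[K_i]$. We have $\max_i |d(z,z_i) - d(z',z_i)| = d(z,z')$. If $1/\epsilon$ exceeds the diameter, then integrality of the genus makes this map an isometry onto its image.
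\end{proof}

For instance, $\calc$ has no coarse embedding in a Hilbert space, or in any reflexive Banach space, because $c_0$ has none~\cite{Kal}.

\begin{theorem}\label{thm:torsion}
There is a subgroup $\calh \cong (\Z_2)^\infty$ of $\calc$ such that $\gt(h) = g_4(h) = 1$ for every nontrivial $h \in \calh$. Each element of $\calh$ is represented by a strongly negative amphichiral knot.
\end{theorem}

In both theorems the generators are built one at a time. We form the connected sum of all the knots of four-genus at most one obtained so far, and modify it by a surgery that disappears when the first band moves of any one of their surfaces are performed. This is described in Section~\ref{sec:bands}. The surgery is detected by Casson-Gordon invariants, which are reviewed in Section~\ref{sec:cg}. Sections~\ref{sec:sup} and~\ref{sec:torsion} contain the proofs of the two theorems. A lemma about cyclotomic units and an equivariant form of Gilmer's genus bound are proved in the appendices.

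Several of the ingredients have precedents. Iterated commutators are a standard way to build modifications that can be undone in many ways, as in the work of Askitas and Kalfagianni on knot adjacency~\cite{AK}. Livingston used Gilmer's theorem to bound the genus of all multiples of a knot in~\cite{Liv10}. Symmetric modifications of amphichiral knots were detected with Casson-Gordon invariants in~\cite{Liv99, Mil}.

\section{Bands and Brunnian surgeries}\label{sec:bands}

Throughout, $q \ge 2$ is a power of two. Let $\Sigma_q(A)$ be the $q$--fold cyclic branched cover of a knot $A$, with deck transformation $T$. The group $G_q(A) = H_1(\Sigma_q(A))$ is finite, $T-1$ acts on it invertibly, and it carries the linking form $\lk$.

A {\it band} for $A$ is an embedded square $\beta = I \times I$ with $\beta \cap A = \partial I \times I$, these two arcs being oppositely oriented. To {\it cut} $\beta$ is to replace them with $I \times \partial I$. A {\it strip} of $\beta$ is a subset $I \times [s,s']$ with $0<s<s'<1$. The {\it belt} of $\beta$ is a small circle surrounding an arc $I \times \{s\}$. It has linking number zero with $A$, and its lifts generate a submodule $C_q(\beta) \subset G_q(A)$.

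Let $E$ be the figure eight knot. Its Alexander module is generated by the belts of the two bands of its standard Seifert surface, with presentation matrix
$\left(\begin{smallmatrix} t-1 & t \\ -1 & 1-t \end{smallmatrix}\right)$.
The off-diagonal entries are units, so either belt generates. Thus $E$ has a band $\beta_E$ with
\[
C_q(\beta_E) = G_q(E) \cong \Z[T]/(T^q-1,\ T^2-3T+1).
\]

\begin{definition}
A {\it marking} of $A$ is a set of $r$ disjoint bands, where $r=1$ or $r=2$, with the following properties.
\begin{enumerate}
\item The link obtained by cutting the bands bounds a smooth oriented surface in $B^4$ with no closed components and with Euler characteristic $r-1$. If $r=1$, this surface is an annulus.
\item For each $q$ and each band $\beta$ of the marking, $C_q(\beta) \cong G_q(E)$ as a module, and the linking form is nonsingular on $C_q(\beta)$. If $r=2$, the two submodules are orthogonal.
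\end{enumerate}
\end{definition}

A marked knot has $g_4 \le 1$, since the $r$ saddles and the surface in (1) form a connected surface of Euler characteristic $-1$.

The slice knot $E \cs -E = E \cs E$ has markings of both kinds. The band $\beta_E$ alone is a marking: the annulus consists of the reversed band move followed by a slice disk. The band $\beta_E$ together with its mirror image is also a marking. Cutting both gives a link $L \cs -L$, where $L$ has two components, and the usual product construction shows that this link bounds the disjoint union of a disk and an annulus.

\subsection{The surgery}
Let $R$ be a knot with a finite set of disjoint bands. A {\it box} is a ball $B = D \times I$ that meets the union of $R$ and the bands in strips $\alpha_1 \times I, \ldots, \alpha_n \times I$, where the $\alpha_k$ are disjoint arcs in the interior of the disk $D$. To build one, take small disks transverse to the bands, join them by thin ribbons to form $D$, and thicken.

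Put $V = (D \setminus \bigcup \alpha_k) \times I$. The group $\pi_1(V)$ is free on belts $x_1, \ldots, x_n$, so $V$ lifts to every cyclic cover of the complement of $R$.

\begin{lemma}\label{lem:link}
Let $S \subset \{1, \ldots, n\}$ be nonempty and let $b \in \Z[H_1(V)]$. There is a link $\Gamma = \gamma_1 \cup \gamma_2 \subset V$ with the following properties.
\begin{enumerate}
\item Each component bounds an embedded disk in $V$.
\item If the $k$th strip is deleted for some $k \in S$, then $\Gamma$ is isotopic in $B$, missing the other strips, to an unlink in a ball disjoint from all the strips.
\item The equivariant linking number of $\gamma_1$ and $\gamma_2$ in the universal abelian cover of $V$ is, up to a unit,
\[
f = b \prod_{k \in S} (x_k - 1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint segments $[u,u']$ and $[v,v']$ in a small subdisk of $D$ that misses the $\alpha_k$. Let $\gamma_1$ be the boundary of the rectangle $Q = [u,u'] \times [\frac15, \frac45]$. Represent the $x_k$ by loops based at $v$ that miss $[u,u']$ and $v'$. Let $y$ be a loop around $u$ that crosses $[u,u']$ once. For a word $w$ in $y$ and the $x_k$, form $\gamma_2$ from the boundary of $[v,v'] \times [\frac15,\frac45]$ by replacing $\{v\} \times [\frac25,\frac35]$ with the graph of the loop $w$. A homotopy of the loop gives an isotopy of its graph.

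On the normal closure of $y$ there is a homomorphism $\delta$ to the additive group $\Z[H_1(V)]$ with $\delta(gyg^{-1}) = g$ for each word $g$ in the $x_k$. It records the equivariant intersections of $\gamma_2$ with $Q$. It is onto, and it satisfies $\delta([x_k,w]) = (x_k-1)\delta(w)$. Choose $w_0$ with $\delta(w_0) = b$, write $S = \{k_1, \ldots, k_s\}$, and set
\[
w = [x_{k_1},[x_{k_2}, \ldots [x_{k_s}, w_0] \ldots ]].
\]
This gives (3). The word $w$ becomes trivial when any $x_k$ with $k \in S$ is killed, which gives (2). It also becomes trivial when $y$ is killed, which gives (1).
\end{proof}

We call the strips in $S$ the {\it keys} of $\Gamma$, and we call $f$ its {\it polynomial}. A {\it Brunnian surgery} on $R$ is a surgery on finitely many such links, lying in disjoint slabs $D \times [s,s']$ of one or more disjoint boxes. The two components of each link $\Gamma$ are given the same framing $e(\Gamma) = \pm1$.

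By (2), each link is an unlink in its slab, so each box remains a ball. The surgery therefore turns $R$ into a knot $K \subset S^3$, and it turns the bands of $R$ into bands of $K$.

\begin{lemma}\label{lem:homology}
A Brunnian surgery induces an isomorphism $G_q(R) \cong G_q(K)$ that preserves $T$, the linking form, and the submodules $C_q(\beta)$.
\end{lemma}

\begin{proof}
The disks of Lemma~\ref{lem:link}(1) lift, so the preimage of the surgery link in $\Sigma_q(R)$ consists of null-homologous curves with framings $\pm1$. Curves in different lifted slabs have linking number zero. The two curves in a single lifted slab have linking number $\pm f(1,\ldots,1) = 0$. Hence both ends of the trace of the surgery include isomorphically on $H_1$, and rational linking numbers of other curves change by integers.
\end{proof}

\subsection{The upper bound}
Let $R = A_1 \cs \cdots \cs A_m$ be a sum of marked knots, and let $A$ be one more knot. Sums are formed away from the bands, and $A$ is attached outside the boxes. We arrange that, for each $j$, all the other summands of $R \cs A$ are tied into $A_j$ at a single point. If the markings have one band we also allow two points, as will be needed in Section~\ref{sec:torsion}.

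\begin{lemma}\label{lem:absorb}
Let $K$ be obtained from $R$ by a Brunnian surgery in which every link has a key in some band of the marking of $A_j$. If $[R] + [A] = [A_j] \in \calc$, then the bands of that marking form a marking of $K \cs A$.
\end{lemma}

\begin{proof}
Property (2) follows from Lemma~\ref{lem:homology}. For property (1), cut the bands. This deletes a key of every surgery link, so by Lemma~\ref{lem:link}(2) the surgery no longer has any effect. We thus obtain the same link from $K \cs A$ as from $R \cs A$. It is the link $L$ obtained by cutting the marking of $A_j$, with the other summands tied in as local knots. The sum of those summands is slice. If they are tied at one point, the resulting link is concordant to $L$ and we are done.

Suppose instead that they form local knots $Y$ and $Y'$ at two points, so that $[Y'] = -[Y]$. Join the two points by an arc in the annulus bounded by $L$. A neighborhood of this arc is the product of a trivial ball-arc pair with $I$. Replacing the trivial arc with one knotted by $Y$ gives an annulus for $L$ with local knots $Y$ and $-Y$. A concordance from $-Y$ to $Y'$ completes the proof.
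\end{proof}

\section{Review of Casson-Gordon invariants and the figure eight knot}\label{sec:cg}

Let $p$ be an odd prime. By a {\it $p$--character} of a finite abelian group we mean a homomorphism to $S^1$ whose order is a power of $p$, possibly $1$.

Let $M_q(K)$ be the $q$--fold cyclic cover of zero surgery on $K$, so that $H_1(M_q(K)) = G_q(K) \oplus \Z$. A $p$--character $\chi$ of $G_q(K)$ of order $p^a$ determines a map $\pi_1(M_q(K)) \to \Z_{p^a} \times \Z$, and hence a system of $\C(t)$ coefficients. This system is acyclic. Some multiple $rM_q(K)$ bounds a four-manifold $Y$ over $\Z_{p^a} \times \Z$, and we set
\[
\sigma(K,\chi) = \frac1r \big( \sign_\chi (Y) - \sign (Y) \big).
\]
Here $\sign_\chi$ is the signature of the intersection form on $H_2(Y;\C(t))$, defined as the average of its one-sided limits as $t \to 1$ in $S^1$. This is the signature of the Casson-Gordon invariant $\tau(K,\chi)$ of~\cite{CG}. It changes sign when $K$ is replaced by $-K$, and it is additive under connected sums~\cite{Lit}.

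We need a version of Gilmer's genus bound~\cite{Gil} that counts generators over $\Z[T]$ rather than over $\Z$. This is what keeps the constants of Theorem~\ref{thm:sup} independent of $q$. The proof is in Appendix~\ref{app:gilmer}.

\begin{lemma}\label{lem:gilmer}
If $\gt(K) = g$, then the $p$--primary part of $G_q(K)$ contains $T$--invariant subgroups $P_0 \subset P$ such that:
\begin{enumerate}
\item $\lk(P_0,P) = 0$;
\item every subquotient of the $\Z[T]$--module $P/P_0$ can be generated by $2g$ elements;
\item $|\sigma(K,\chi)| \le 4qg$ for every $p$--character $\chi$ that is trivial on $P$.
\end{enumerate}
\end{lemma}

For $g=0$ this is the Casson-Gordon theorem: $P = P_0$ is isotropic, and the invariants in (3) vanish.

We next compute the effect of a Brunnian surgery, identifying $G_q(K)$ with $G_q(R)$ by Lemma~\ref{lem:homology}. A lift $\widetilde\Gamma$ of a surgery link $\Gamma$ lies in a lift of $V$, which determines a map $H_1(V) \to G_q(R)$. Using this map we can evaluate a character $\chi$ on the polynomial of $\Gamma$. Let $\|\widetilde\Gamma\|_\chi$ be the absolute value of the result.

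\begin{lemma}\label{lem:formula}
Let $\chi$ be a $p$--character such that $\|\widetilde\Gamma\|_\chi \ne 1$ for all lifts of all the surgery links. Then
\[
\sigma(K,\chi) = \sigma(R,\chi) - 2 \sum_{\|\widetilde\Gamma\|_\chi > 1} e(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the trace of the lifted surgery, a cobordism from $M_q(R)$ to $M_q(K)$. The attaching curves are null-homotopic, so the coefficients extend over $Z$. Since the ends are acyclic, additivity of signatures gives $\sigma(K,\chi) - \sigma(R,\chi) = \sign_\chi(Z) - \sign(Z)$.

The cores of the handles, capped with the disks of Lemma~\ref{lem:link}(1), form a basis of $H_2(Z;\C(t))$. The map to $\Z$ is trivial on each lift of $V$. The twisted form is therefore a sum of constant blocks
\[
\begin{pmatrix} e(\Gamma) & z \\ \overline{z} & e(\Gamma) \end{pmatrix}, \qquad |z| = \|\widetilde\Gamma\|_\chi ,
\]
one for each $\widetilde\Gamma$. Such a block has signature $2e(\Gamma)$ if $|z|<1$ and signature $0$ if $|z|>1$. Modulo its radical, the ordinary form of $Z$ has the same description with every $z = 0$.
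\end{proof}

As the number of keys grows we will need larger primes. The figure eight knot supplies them.

\begin{lemma}\label{lem:primes}
There are arbitrarily large primes that divide $|G_q(E)|$ for some power of two $q$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a root of $t^2-3t+1$ and let $c_k = \lambda^{2^k} + \lambda^{-2^k}$. Then $|G_{2^k}(E)| = c_k - 2$, with $c_0 = 3$ and $c_{k+1} = c_k^2-2$. The $c_k$ are odd, and $c_l \equiv \pm 2 \bmod c_k$ for $l>k$, so they are pairwise relatively prime. Finally, $c_k$ divides $c_{k+2} - 2 = (c_{k+1}-2)c_k^2$.
\end{proof}

\section{Proof: the supremum norm}\label{sec:sup}

Fix $\epsilon>0$. We construct the knots $K_n$ inductively, along with pairs $(q_n,p_n)$. The inductive hypothesis is that for each $v \in \{-1,0,1\}^{n-1}$, the class $\sum v_i[K_i]$ is represented by a knot $A_v$ with a two-band marking. For $n=1$ we use $E \cs -E$.

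Let $m = 3^{n-1}$, and let $R_n$ be the connected sum of the $m$ knots $A_v$. The vectors $v$ sum to zero, so $R_n$ is slice. Choose a box that contains one strip from each of the $2m$ bands. Put $s = \prod_{i<n} |G_{q_i}(R_n)|$. By Lemma~\ref{lem:primes}, we can choose $q_n$ and a prime $p_n > \max(2m,s)$ that divides $|G_{q_n}(E)|$.

A {\it selection} is a set $S$ of $m$ strips, one from each $A_v$. For each selection, pick some $l \in S$ and let $\Gamma_S$ be a link with keys $S$ and polynomial
\[
f_S = M\,(x_l^{s} - 1) \prod_{k \in S}(x_k-1).
\]
On any lift of $V$, this polynomial has the following two properties.
\begin{enumerate}[label=(\alph*)]
\item For $i<n$, every character of $G_{q_i}(R_n)$ sends $f_S$ to zero.
\item A $p_n$--character of $G_{q_n}(R_n)$ is nonzero on $f_S$ exactly when it is nontrivial on $x_k$ for all $k \in S$.
\end{enumerate}
We take the integer $M$ so large that the finitely many nonzero values in (b) all have absolute value greater than one. Let
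\[
\kappa_n = \max_\chi |\sigma(R_n,\chi)| + \sum_{i<n} \max_\chi |\sigma(K_i,\chi)|,
\]
where the maxima are over $p_n$--characters of the $q_n$--fold covers. Choose an integer $N_n \ge (\kappa_n + 4q_n)/\epsilon$. The knot $K_n$ is obtained from $R_n$ by Brunnian surgery on $N_n$ copies of each $\Gamma_S$, with all framings $+1$.

Every surgery link has a key in every summand $A_v$, and $[R_n] + [A_v] = [A_v]$. By Lemma~\ref{lem:absorb}, the knot $A_{(v,1)} = K_n \cs A_v$ has a two-band marking. So do $A_{(v,0)} = A_v$ and $A_{(v,-1)} = -A_{(-v,1)}$. This completes the induction.

\smallskip
\noindent{\bf Proof of Theorem~\ref{thm:sup}.} Let $J = a_1K_1 \cs \cdots \cs a_nK_n$ and $a = \max|a_i|$; we can assume that $a>0$. The vector $(a_i)$ is a sum of $a$ vectors in $\{-1,0,1\}^n$. Each of these corresponds to a marked knot, so $g_4(J) \le a$.

For the lower bound, let $g = \gt(J) \le a$. After replacing $J$ with $-J$ if necessary, we have $a_k = a$ for some $k$. Write $J = J_- \cs aK_k \cs J_+$, where $J_-$ and $J_+$ collect the terms of index less than $k$ and greater than $k$. We work with $q = q_k$ and $p = p_k$, and we replace all homology groups and classes by their $p$--primary parts. Let $P_0 \subset P \subset G_q(J)$ be given by Lemma~\ref{lem:gilmer}.

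\smallskip
\noindent{\bf Step 1.} {\it There is an invariant isotropic subgroup $P_+ \subset G_q(J_+)$ such that $\sigma(J_+,\chi) = 0$ for all $\chi$ that are trivial on $P_+$.}

Let $i>k$. By (a) and Lemmas~\ref{lem:homology} and~\ref{lem:formula}, the knots $K_i$ and $R_i$ have the same module, linking form, and invariants $\sigma$ at $(q,p)$. Now apply Lemma~\ref{lem:gilmer} to the slice knot $\cs_{i>k}\, a_iR_i$.

\smallskip
Call one of the $a$ copies of $K_k$ {\it dead} if, for some summand $A_v$ of $R_k$, both bands of the marking of $A_v$ in that copy satisfy $C_q(\beta) \subset P + P_+$.

\smallskip
\noindent{\bf Step 2.} {\it At most $g$ copies are dead.}

Suppose that $r$ copies are dead. Choose such a pair of bands in each, and let $U \subset P+P_+$ be the sum of the corresponding $2r$ submodules. These are nonsingular and mutually orthogonal. Thus $U$ is nonsingular and is a direct sum of $2r$ copies of one nonzero module, so it needs at least $2r$ generators.

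Let $U' = P \cap (U \oplus P_+)$. The projection $U' \to U$ is onto. It preserves linking numbers, because $P_+$ is isotropic and orthogonal to $U$. An element of $U' \cap P_0$ is orthogonal to $U'$, so its projection is orthogonal to $U$ and hence is zero. It follows that $U$ is a subquotient of $P/P_0$, and $2r \le 2g$.

\smallskip
\noindent{\bf Step 3.} {\it We have $g \ge (1-\epsilon)a$.}

Let $\calx$ be the group of $p$--characters of $G_q(J)$ that are trivial on $P+P_+$. In each copy of $K_k$ that is not dead, fix a lift of $V$. Since $P+P_+$ is invariant, there is a selection $S$ for that copy none of whose $m$ lifted belts lies in $P+P_+$. The characters that are trivial on a given one of these belts form a proper subgroup of $\calx$, of index at least $p$. As $p>2m$, at least half of the elements of $\calx$ are nontrivial on all $m$ belts.

Averaging over $\calx$, we find a single $\chi$ that is nontrivial on all the selected belts in at least $(a-g)/2$ copies. By (b), the surgery term in Lemma~\ref{lem:formula} is at most $-2N_k$ for each of those copies, and it is at most zero for the others. Additivity and Step 1 give
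\[
-4qg \ \le\ \sigma(J,\chi) \ \le\ a\kappa_k - N_k(a-g).
\]
Hence $N_k(a-g) \le a(\kappa_k + 4q) \le \epsilon a N_k$, as required. \qed

\section{Proof: an infinite subgroup of diameter one}\label{sec:torsion}

Let $\rho(x) = -x$ on $S^3 = \R^3 \cup \{\infty\}$. We call a knot {\it symmetric} if it is invariant under $\rho$, passes through both fixed points, and is straight near them. Such a knot is strongly negative amphichiral, so it has order at most two in $\calc$. The figure eight knot has a symmetric position. Connected sums of symmetric knots will be formed at fixed points, so they are again symmetric. In such a sum, each summand has the others attached at no more than two points.

Suppose that $R$ is symmetric. The map $\rho$ rotates a small meridian centered at the origin by $\pi$. It therefore lifts to an orientation reversing map $\widetilde\rho$ of $\Sigma_q(R)$ that commutes with $T$. Following the lifted meridian shows that $\widetilde\rho^{\,2}$ is an odd power of $T$.

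\begin{lemma}\label{lem:orbits}
Let $G \subset G_q(R)$ be a subgroup invariant under $T$ and $\widetilde\rho$, and let $\chi$ be a nontrivial character of $G$. Then $\chi \circ \widetilde\rho\, T^i \ne \chi^{\pm1}$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise $\chi$ is invariant under $(\widetilde\rho\, T^i)^2$, which is an odd power of $T$. Since $q$ is a power of two, $\chi$ is then invariant under $T$. But $T-1$ is invertible on $G$, so $\chi$ is trivial.
\end{proof}

The surgery must now be performed symmetrically, so its contributions to $\sigma$ occur with both signs. To prevent cancellation we use polynomials that single out one character and its inverse. The following lemma is proved in Appendix~\ref{app:units}.

\begin{lemma}\label{lem:units}
Let $G$ be a finite abelian group and let $\psi$ be a nontrivial $p$--character of $G$, where $p \ge 5$. Suppose that $\ell \in \Z[G]$ satisfies $\psi(\ell) \ne 0$. Then there is an element $b \in \Z[G]$ such that $|\psi(b\ell)| > 1$, while $|\chi(b\ell)| < 1$ for every character $\chi \ne \psi^{\pm1}$.
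\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:torsion}.} Call a finite subgroup $H \subset \calc$ {\it admissible} if no nontrivial element of $H$ is topologically slice, and each $h \in H$ is represented by a symmetric knot $A_h$ with a one-band marking $\beta_h$ that is disjoint from $\rho\beta_h$. The trivial subgroup is admissible: use $E \cs E$ with the band $\beta_E$, made thin and put in general position. We will show that every admissible $H$ has index two in another admissible subgroup. The union of the resulting chain is the required group $\calh$.

Let $m = |H|$ and let $R$ be the symmetric sum of all the $A_h$. Then $[R] \in H$, and $R$ has $2m$ disjoint bands $\beta_h$ and $\rho\beta_h$. Choose $q$ and a prime $p > \max(2m,3)$ that divides $|G_q(E)|$. Let $G \subset G_q(R)$ be the subgroup generated by all lifts of the belts of the $2m$ bands. It is invariant under $T$ and $\widetilde\rho$.

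Choose a box $B$ with $q$ strips in each band, and fix a lift $\widetilde V$ of $V$. Winding one of the ribbons of $D$ once around a meridian of $R$ changes the corresponding lifted belt by $T^{\pm1}$. We can thus arrange that the image of $H_1(\widetilde V)$ in $G_q(R)$ is all of $G$. Since $B$ is a thin neighborhood of a tree, we can also arrange that $B \cap \rho B = \emptyset$. Let $S$ consist of one strip from each of the $2m$ bands, and put $\ell = \prod_{k\in S}(x_k-1)$.

Call a $p$--character of $G$ {\it full} if it is nontrivial on $x_k$ for each $k \in S$. List the full characters as $\psi_1^{\pm1}, \ldots, \psi_u^{\pm1}$. For each $\psi_j$, take the element $b$ given by Lemma~\ref{lem:units} and lift it to $\Z[H_1(V)]$. Let $\Gamma_j$ be the resulting link, with keys $S$ and polynomial $b\ell$. Let $N$ be an integer greater than $|\sigma(R \cs A_h,\chi)|$ for all $h \in H$ and all $p$--characters $\chi$.

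Form $K$ from $R$ by $+1$ surgery on $N(q+1)^j$ copies of $\Gamma_j$ in $B$, for each $j$, and $-1$ surgery on their images in $\rho B$. We identify the surgered $B$ with $B$ relative to its boundary, and use the conjugate identification on $\rho B$. Then $K$ is symmetric, and each of the bands remains disjoint from its image.

\smallskip
\noindent{\bf Step 1.} {\it For each $h \in H$, one of these bands is a marking of the symmetric knot $K \cs A_h$.}

Let $h' = [R] + h \in H$. Every surgery link in $B$ has a key in $\beta_{h'}$. Each also has a key in $\rho\beta_{h'}$, so every surgery link in $\rho B$ has a key in $\beta_{h'}$ as well. By Lemma~\ref{lem:absorb}, $\beta_{h'}$ is a marking of $K \cs A_h$.

\smallskip
\noindent{\bf Step 2.} {\it No $K \cs A_h$ is topologically slice.}

Suppose that one is, and let $P$ be the invariant isotropic subgroup of Lemma~\ref{lem:gilmer}. Each $x_k$ with $k \in S$ generates a nonsingular submodule whose order is divisible by $p$. For the bands of the markings this holds by definition, and for their images it holds because $\widetilde\rho$ changes the linking form only by a sign. The $p$--primary component of $x_k$ therefore does not lie in $P$. A finite $p$--group is not the union of $2m<p$ proper subgroups. Hence there is a $p$--character $\chi$ that is trivial on $P$ and whose restriction to $G$ is full.

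The lifts of $V$ are the $T^i\widetilde V$, and the lifts of $\rho V$ are the $\widetilde\rho\,T^i\widetilde V$, for $0 \le i < q$. Restricting all characters to $G$, set
\[
n_j = \big|\{ i : \chi \circ T^i = \psi_j^{\pm1} \}\big| - \big|\{ i : \chi \circ \widetilde\rho\, T^i = \psi_j^{\pm1} \}\big| .
\]
Lemma~\ref{lem:formula} gives
\begin{equation}\label{eqn:sum}
0 = \sigma(K \cs A_h,\chi) = \sigma(R \cs A_h,\chi) - 2N \sum_j n_j (q+1)^j .
\end{equation}
For the index $j$ with $\chi|_G = \psi_j^{\pm1}$, Lemma~\ref{lem:orbits} shows that $n_j>0$. Since $|n_j| \le q$ for all $j$, the last nonzero term of the sum in Equation~\ref{eqn:sum} exceeds the earlier terms combined in absolute value. The sum is therefore a nonzero integer, which contradicts the choice of $N$.

\smallskip
We have $2[K]=0$, and Step 2 shows that $[K] \notin H$. The two steps together show that $H \cup (H+[K])$ is admissible. \qed

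\appendix

\section{Isolating a character}\label{app:units}

We prove Lemma~\ref{lem:units}. Let $\psi$ have order $p^a$, and let $\zeta$ be a primitive $p^a$--root of unity. Then $\psi$ maps $\Z[G]$ onto $\Z[\zeta]$, the ring of integers of $\Q(\zeta)$. The Galois conjugates of $\psi$ correspond to the complex embeddings of this field. Since $p \ge 5$, these form $s \ge 2$ conjugate pairs.

\smallskip
\noindent{\bf Step 1.} {\it There is an element $\theta \in \Z[G]$ with $\chi(\theta) = |G|$ if $\chi$ is a Galois conjugate of $\psi$, and $\chi(\theta) = 0$ otherwise.}

Take $\theta = \sum_{g \in G} \mathrm{Tr}_{\Q(\zeta)/\Q}(\psi(g)^{-1})\, g$ and use orthogonality of characters.

\smallskip
\noindent{\bf Step 2.} {\it There is an element $\eta \in \Z[G]$ with $|\psi(\eta)|>1$, and with $|\chi(\eta)|<1$ for all Galois conjugates $\chi \ne \psi^{\pm1}$ of $\psi$.}

By the Dirichlet Unit Theorem, the logarithms of the absolute values of the units of $\Z[\zeta]$ form a full lattice in the hyperplane $y_1 + \cdots + y_s = 0$ of $\R^s$. Let the first coordinate correspond to $\psi^{\pm1}$. The open cone $y_2, \ldots, y_s<0$ in the hyperplane contains a lattice point, and at that point $y_1>0$. Let $\eta$ be a preimage of the corresponding unit.

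\smallskip
The element $b = \theta\eta^k$ has the required properties for all large $k$. \qed

\section{An equivariant form of Gilmer's bound}\label{app:gilmer}

We prove Lemma~\ref{lem:gilmer}. Let $F \subset B^4$ be a locally flat surface of genus $g$ bounded by $K$. It has a normal bundle~\cite{FQ}, which we frame so that curves on $F$ push off to be null-homologous in the exterior. Let $Y$ be a handlebody with boundary $F \cup D^2$, and attach $Y \times S^1$ to the exterior along $F \times S^1$. The resulting manifold $W$ is bounded by zero surgery on $K$. Its Euler characteristic is $2g$, and $H_1(W) = \Z$ is generated by a meridian.

Let $W_q$ and $W_\infty$ denote the cyclic covers of $W$. Attach a two-handle to $W$ to undo the zero surgery, and let $X$ be the $q$--fold cover branched over its cocore. Thus $X$ is the union of $W_q$ and a two-handle, and $\partial X = \Sigma_q(K)$.

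\smallskip
\noindent{\bf Step 1.} {\it The group $H_1(X)$ is finite, $H_2(X;\Q) \cong \Q[\Z_q]^{2g}$, and $b_2(W_q) = 2qg$.}

Since $H_1(W) = \Z$, the map $t-1$ is onto on $H_1(W_\infty)$. We have $H_1(X) = H_1(W_\infty)/(t^q-1)$ and $t^q-1 \equiv (t-1)^q \bmod 2$. Hence $H_1(X) \otimes \Z_2 = 0$, and $H_1(X)$ is finite. It follows that $b_1(W_q) = 1$, and duality gives $b_3(W_q) = b_3(X) = 0$. The action of $\Z_q$ on $W_q$ is free, so its equivariant Euler characteristic is $2g$ times the regular representation. The two-handle adds one trivial representation. The remaining claims follow.

\smallskip
\noindent{\bf Step 2.} {\it There are subgroups $P_0 \subset P$ that satisfy (1) and (2).}

Consider the boundary map $\partial \colon H_2(X,\partial X) \to G_q(K)$. Let $P$ be the $p$--primary part of its image, and let $P_0$ be the $p$--primary part of the image of the torsion subgroup. If $\overline z \in H_2(X;\Q)$ denotes the preimage of $z \in H_2(X,\partial X)$, then $\lk(\partial z,\partial z') = \pm\,\overline z \cdot z' \bmod \Z$. This vanishes when $z$ is torsion, which proves (1).

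Since $p$ does not divide $q$, the ring $\Lambda = \Z_{(p)}[\Z_q]$ is a product of semilocal Dedekind domains, and so is a product of principal ideal domains. By Step 1, $(H_2(X,\partial X)/\text{torsion}) \otimes \Z_{(p)}$ is a free $\Lambda$--module of rank $2g$. It maps onto $P/P_0$. Every submodule of $\Lambda^{2g}$ can be generated by $2g$ elements, which proves (2).

\smallskip
\noindent{\bf Step 3.} {\it The subgroup $P$ satisfies (3).}

A $p$--character $\chi$ that is trivial on $P$ is trivial on the kernel of $G_q(K) \to H_1(X)$. It therefore extends to a $p$--character of $H_1(X)$, say of order $p^a$, and $W_q$ can be used to compute $\sigma(K,\chi)$. Let $\widehat W \to W_\infty$ be the associated $\Z_{p^a}$--cover.

The group $H_1(W_\infty;\Z_p)$ is finite, because it is a finitely generated $\Z_p[t^{\pm1}]$--module on which $t-1$ is onto. The module $\Z_p[\Z_{p^a}]$ has a finite filtration whose quotients are trivial modules, so $H_1(\widehat W;\Z_p)$ is also finite. Hence the finitely generated $\Z[t^{\pm1}]$--module $H_1(\widehat W)$ is torsion, and $H_i(W_q;\C(t)) = 0$ for $i \le 1$. The boundary is acyclic, so duality gives the same vanishing for $i \ge 3$.

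Thus $H_2(W_q;\C(t))$ has dimension $2qg$. Each of the two signatures in the definition of $\sigma(K,\chi)$ is then at most $2qg$ in absolute value. \qed

\smallskip
\noindent{\bf Comments.} This argument follows those of Casson and Gordon~\cite{CG} and Gilmer~\cite{Gil}. The only addition is to keep track of the module structure in Steps 1 and 2.

\begin{thebibliography}{99}

\bibitem{Aha} I.~Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974), 284--291.

\bibitem{AK} N.~Askitas and E.~Kalfagianni, \emph{On knot adjacency}, Topology Appl. \textbf{126} (2002), 63--81.

\bibitem{CG} A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math., vol.~62, Birkh\"auser, Boston, 1986, 181--199.

\bibitem{CH} T.~Cochran and S.~Harvey, \emph{The geometry of the knot concordance space}, Algebr. Geom. Topol. \textbf{18} (2018), 2509--2540.

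\bibitem{FL} P.~Feller and L.~Lewark, \emph{On classical upper bounds for slice genera}, Selecta Math. \textbf{24} (2018), 4885--4916.

\bibitem{FM} R.~H. Fox and J.~W. Milnor, \emph{Singularities of $2$--spheres in $4$--space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$--manifolds}, Princeton Math. Series, vol.~39, Princeton Univ. Press, 1990.

\bibitem{Gil} P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982), 191--197.

\bibitem{Kal} N.~J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem{Lit} R.~A. Litherland, \emph{Cobordism of satellite knots}, Four-manifold theory, Contemp. Math., vol.~35, Amer. Math. Soc., 1984, 327--362.

\bibitem{Liv99} C.~Livingston, \emph{Order 2 algebraically slice knots}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2} (1999), 335--342.

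\bibitem{Liv10} C.~Livingston, \emph{The stable $4$--genus of knots}, Algebr. Geom. Topol. \textbf{10} (2010), 2191--2202.

\bibitem{Mil} A.~N. Miller, \emph{Amphichiral knots with large $4$--genus}, Bull. Lond. Math. Soc. \textbf{54} (2022), 624--634.

\end{thebibliography}

\end{document}
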